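\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem*{ass}{(A1)}
\newtheorem*{krt}{Key renewal theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Oh}{\mathcal{O}}

\title{The Size of Split Trees from a Single Renewal Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{A random split tree stores $n$ balls in a random number $N_n$ of vertices. Holmgren proved that in the non-lattice case $\E N_n=\alpha n+o(n)$ and $\Var(N_n)=o(n^2)$. We give a proof of about one page. One more ball creates a bounded expected number of vertices, so the interpolated mean is a Lipschitz function. This turns the recurrence at the root into an exact renewal equation with an exponentially small forcing term. One application of the key renewal theorem gives the limit, together with an integral formula for $\alpha$. We also give short proofs of Holmgren's two accompanying theorems on depths.}
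\end{abstract}

\section{Introduction}

\subsection{Preliminaries}

Split trees were defined by Devroye \cite{Dev} as a common model for binary search trees, $m$-ary search trees, quadtrees, tries and several other data structures. Balls, which represent the data, enter an infinite tree at the root and fall until they find room. A vertex that overflows passes balls on to its children. The number of vertices in use measures the memory needed, and this paper is about its relation to the number of balls.

The parameters are integers $b\geq2$, $s\geq1$ and $s_0,s_1\geq0$ with
\[
s_0\leq s,\qquad s_0+bs_1\leq s+1,
\]
and a random probability vector $\mathcal V=(V_1,\dots,V_b)$, the split vector. Every vertex $v$ of the infinite rooted $b$-ary tree carries an independent copy $\mathcal V_v$ of $\mathcal V$. Let $n_v$ be the current number of balls stored at $v$ or below it.

\medskip\noindent
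\textbf{The algorithm.} Balls $1,2,\dots$ are given to the root one at a time. What happens to a ball arriving at $v$ depends on the value of $n_v$ before its arrival.
\begin{enumerate}
\item If $n_v>s$, the ball moves to a child of $v$ drawn from the distribution $\mathcal V_v$.
\item If $n_v<s$, the ball is stored at $v$.
\item If $n_v=s$, the vertex splits. Of the $s+1$ balls, $s_0$ stay at $v$ and $s_1$ are \emph{dealt} to each child, all selected uniformly at random. The others move independently as in rule 1. The rules are then applied at the children.
\end{enumerate}
The split tree $T^n$ consists of the vertices with $n_v>0$ after $n$ balls have been inserted. Its internal vertices are those with $n_v>s$.

\subsection{Notation}

Let $N_n$ be the number of vertices of $T^n$, with $N_0=0$. We put $a(n):=\E N_n$ and extend $a$ to $[0,\infty)$ by linear interpolation. In particular, $a(x)=x$ for $0\leq x\leq1$.

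Let $V$ be a uniformly chosen component of $\mathcal V$. Let $\Delta$ be a size-biased component, so that
\begin{equation}\label{bias}
\E\sum_{i=1}^b V_i\,g(V_i)=\E g(\Delta)
\end{equation}
for bounded or nonnegative measurable $g$. We write
\[
X:=-\ln\Delta,\qquad \mu:=\E X,\qquad \sigma^2:=\Var(X),\qquad c:=\E\Delta=\E\sum_{i=1}^bV_i^2 .
\]

The depth of a vertex $v$ is $d(v)$, and $T_v$ is the subtree rooted at $v$. We write $L_v$ for the product of the split vector components along the path from the root to $v$, and $\mathscr G$ for the $\sigma$-field generated by all split vectors. The depth of ball $k$ in $T^n$ is $D_k$, and $D_n^*:=n^{-1}\sum_{k\leq n}D_k$. Finally, $\|\cdot\|_p$ is the $L^p$ norm.

\subsection{Earlier results on the size}

The law of large numbers for $N_n$ in general split trees is due to Holmgren \cite[Theorem 2.1]{Hol}. Her proof cuts the tree at the vertices where $nL_v$ first drops below a large threshold. It shows that $n_v$ is usually close to $nL_v$ there, sorts the subtrees below the cut into narrow classes, counts each class by renewal theory, and concludes with a Cauchy criterion. Broutin and Holmgren \cite{BH} use the same decomposition for the total path length. Munsonius \cite{Mun} treats the path length by coupling Markov chains, under a density assumption on $V$. For renewal theory applied to tries and related algorithms, see Mohamed and Robert \cite{MR} and Janson \cite{Jan}.

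Holmgren, Ischebeck and Janson \cite{HIJ} recently extended the law of large numbers to additive functionals, including the lattice case, and to a wider class of trees. They compare the counts $n_v$ with multinomial counts throughout the tree, obtain the fluctuations by the contraction method, and evaluate the constant by separate arguments. Their results are more general than ours. Our aim is a short proof of the theorem in \cite{Hol}.

Our proof looks only at the root. The observation behind it is that $a$ is Lipschitz, so replacing the sizes of the root's subtrees by $nV_1,\dots,nV_b$ changes the recurrence for $a(n)$ by only $\Oh(\sqrt n)$. An error of this size can be absorbed in the forcing term of a renewal equation. No cut, threshold, classification of subtrees or Poissonization is then needed.

The ingredients have earlier sources. The Lipschitz bound appears in \cite[Lemma 4.2]{Hol}, where it compares subtrees in the same class; we prove it again below. Defining the forcing term through the unknown function, and then merely bounding it, is the idea of Goldie's implicit renewal theory \cite{Gol}. A renewal lemma like our Lemma \ref{ren} is used for averaging processes by Lepsveridze and Mossel \cite[Lemma 7]{LM}. Interpolation is a known device for divide-and-conquer recurrences, see e.g.\ \cite{HJT}. The $\limsup$ argument for the variance is standard in the contraction method \cite{Ros}.

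\subsection{Subtrees}

Let $n>s$, and let $n_1,\dots,n_b$ be the numbers of balls in the subtrees of the root. Given the split vector $(V_1,\dots,V_b)$ of the root,
\begin{equation}\label{mult}
(n_1,\dots,n_b)\sim(s_1,\dots,s_1)+\mathrm{Mult}(n-s_0-bs_1;V_1,\dots,V_b).
\end{equation}
Given $n_1,\dots,n_b$, the subtrees are independent copies of $T^{n_1},\dots,T^{n_b}$. If $N^{(i)}$ is the number of vertices in the $i$-th subtree, then
\begin{equation}\label{rec}
N_n=1+\sum_{i=1}^bN^{(i)}.
\end{equation}
By \eqref{mult}, the conditional variance of $n_i$ is at most $n$, and its conditional mean differs from $nV_i$ by $|s_1-(s_0+bs_1)V_i|\leq s+1$. Hence
\begin{equation}\label{dev}
\E|n_i-nV_i|\leq\sqrt n+s+1 .
\end{equation}
Moreover, as balls are added, $n_i/n\to V_i$ a.s.\ by the strong law of large numbers.

\subsection{Renewal Theory}

Let $X$ be a positive random variable with finite mean $\mu$. Suppose that it is non-lattice, that is, not concentrated on $\delta\mathbb Z$ for any $\delta>0$. The only result quoted in the proof of our main theorem is the following textbook one \cite[Section XI.1]{Fel}. Its hypothesis on $z$ implies direct Riemann integrability.

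\begin{krt}
Let $z$ be continuous on $[0,\infty)$ with $z(t)=\Oh(e^{-\eta t})$ for some $\eta>0$. Let $Z$ be bounded and measurable, with $Z(t)=0$ for $t<0$ and
\[
Z(t)=z(t)+\E Z(t-X),\qquad t\geq0.
\]
Then $Z(t)\to\mu^{-1}\int_0^\infty z(u)\,du$ as $t\to\infty$.
\end{krt}

For the depths of the balls we also use the moments of the first time $\tau(t)$ at which a random walk with steps distributed as $X$ exceeds $t$. If $\sigma^2=\Var(X)\in(0,\infty)$, then as $t\to\infty$ \cite[Section 2.5]{Gut},
\begin{equation}\label{passage}
\E\tau(t)=\mu^{-1}t+\Oh(1),\qquad \Var(\tau(t))\sim\sigma^2\mu^{-3}t,\qquad \|\tau(t)\|_4=\Oh(t).
\end{equation}

\section{Main Results}

Throughout we work under the hypothesis of \cite{Hol}.

\begin{ass}
Almost surely $0<V<1$, and $-\ln V$ is non-lattice.
\end{ass}

The laws of $\Delta$ and $V$ then have the same null sets. So $X$ is positive and non-lattice, $\sigma>0$ and $c<1$. By \eqref{bias} we have $\E e^X=b$, so all moments of $X$ are finite.

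The main theorem is \cite[Theorem 2.1]{Hol}, supplemented by a formula for the constant.

\begin{thm}\label{size}
There is a constant $\alpha\geq1/s$ such that
\begin{equation}\label{mean}
\E N_n=\alpha n+o(n)
\end{equation}
and
\begin{equation}\label{var}
\Var(N_n)=o(n^2).
\end{equation}
It is given by the absolutely convergent integral
\begin{equation}\label{alpha}
\alpha=1+\frac1\mu\int_1^\infty\frac{a(x)-b\,\E a(xV)}{x^2}\,dx .
\end{equation}
\end{thm}

For completeness we also prove Theorems 2.2 and 2.3 of \cite{Hol}, which concern depths. They play no part in the proof of Theorem \ref{size}. As in \cite{Hol}, given $\epsilon>0$, call a vertex $v$ of $T^n$ \emph{bad} if $|d(v)-\mu^{-1}\ln n|>\ln^{1/2+\epsilon}n$.

\begin{thm}\label{bad}
For all $\epsilon>0$ and $q>0$, the expected number of bad vertices is $\Oh(n/\ln^qn)$.
\end{thm}

In the next theorem the error $\Oh(\ln\ln n)$ replaces the $o(\sqrt{\ln n})$ of \cite{Hol}.

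\begin{thm}\label{depth}
Uniformly for $n/\ln n\leq k\leq n$,
\[
\E D_k=\mu^{-1}\ln n+\Oh(\ln\ln n),\qquad \Var(D_k)\sim\sigma^2\mu^{-3}\ln n .
\]
Moreover, $\E D_n^*=\mu^{-1}\ln n+\Oh(\ln\ln n)$.
\end{thm}

\section{A Renewal Theory Result}

Linear functions solve the equation $f(x)=\E\sum_if(xV_i)$. The following lemma says that approximate solutions are asymptotically linear.

\begin{Lemma}\label{ren}
Let $f:[0,\infty)\to\mathbb R$ be Lipschitz with $f(x)=x$ on $[0,1]$, and put
\[
h(x):=f(x)-\E\sum_{i=1}^bf(xV_i).
\]
If $h(n)=\Oh(\sqrt n)$ along the integers, then
\[
\lim_{x\to\infty}\frac{f(x)}x=1+\frac1\mu\int_1^\infty\frac{h(x)}{x^2}\,dx,
\]
and the integral converges absolutely.
\end{Lemma}

\begin{proof}
Since $h$ is Lipschitz, $h(x)=\Oh(\sqrt x)$ also for real $x\to\infty$. Define
\[
Z(t):=e^{-t}f(e^t)-1,\qquad z(t):=e^{-t}h(e^t).
\]
Both functions are continuous, $Z$ is bounded and vanishes for $t\leq0$, and $z(t)=\Oh(e^{-t/2})$. By \eqref{bias},
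\[
e^{-t}\,\E\sum_{i=1}^bf(e^tV_i)=\E\,\frac{f(e^t\Delta)}{e^t\Delta}=1+\E Z(t-X).
\]
The definition of $h$ therefore reads $Z(t)=z(t)+\E Z(t-X)$. Apply the key renewal theorem and substitute $x=e^u$ in $\int_0^\infty z(u)\,du$.
\end{proof}

\section{Proofs of the Main Results}

\subsection{Proof of Theorem \ref{size}}

\subsubsection{A lemma for Theorem \ref{size}}

We need one fact about the growth of the tree, proved in Section \ref{prooflemma}.

\begin{Lemma}\label{step}
There is a constant $C$ such that $\|N_{n+1}-N_n\|_2\leq C$ for all $n\geq0$.
\end{Lemma}

It follows that $|a(x)-a(y)|\leq C|x-y|$ for all $x,y\geq0$, and that $\|N_n\|_2\leq Cn$.

\subsubsection{Proof of \eqref{mean} and \eqref{alpha}}

We apply Lemma \ref{ren} to $f=a$. For $n>s$, taking expectations in \eqref{rec} gives $a(n)=1+\E\sum_ia(n_i)$. Hence, by the Lipschitz bound and \eqref{dev},
\[
|h(n)|=\Big|1+\E\sum_{i=1}^b\big(a(n_i)-a(nV_i)\big)\Big|\leq1+bC(\sqrt n+s+1).
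\]
The lemma gives \eqref{mean} and \eqref{alpha}. No vertex holds more than $s$ balls, so $\alpha\geq1/s$. \qed

\subsubsection{Proof of \eqref{var}}

Put $w_n:=\Var(N_n)/n^2\leq C^2$, with $w_0:=0$, and let $\ell:=\limsup w_n$. Conditioning on $n_1,\dots,n_b$ in \eqref{rec} gives
\[
w_n=\E\sum_{i=1}^b\Big(\frac{n_i}n\Big)^2w_{n_i}+\Var\Big(\frac1n\sum_{i=1}^ba(n_i)\Big),\qquad n>s.
\]
Recall that $n_i/n\to V_i>0$ a.s. The variable $n^{-1}\sum_ia(n_i)$ lies in $[0,C]$ and, by \eqref{mean}, tends a.s.\ to the constant $\alpha\sum_iV_i=\alpha$. So its variance tends to $0$. Fatou's lemma for bounded variables now gives
\[
\ell\leq\E\sum_{i=1}^bV_i^2\,\ell=c\,\ell .
\]
Since $c<1$ and $\ell<\infty$, we have $\ell=0$. \qed

\subsubsection{Proof of Lemma \ref{step}}\label{prooflemma}

We first show that $C:=\|N_{s+1}\|_2$ is finite. An internal vertex of $T^{s+1}$ has all $s+1$ balls in its subtree, so the internal vertices form a path from the root. The path continues past a vertex only if all balls go to the same child. This is impossible if $s_0+s_1>0$. Otherwise it has conditional probability $\E\sum_iV_i^{s+1}\leq c$ at each step. Thus the number $I$ of internal vertices satisfies $\Prob(I>j)\leq c^j$, and $N_{s+1}\leq1+bI$ has finite second moment.

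Now insert ball $n+1$, and let $v$ be the first vertex it meets with $n_v\leq s$. If $n_v<s$, the tree gains at most the vertex $v$. If $n_v=s$, the leaf $v$ is replaced by a copy of $T^{s+1}$. This copy is independent of the past, because the split vectors at and below $v$ have not yet been used. So $N_{n+1}-N_n$ is nonnegative and stochastically at most $N_{s+1}$. \qed

\medskip
This completes the proof of Theorem \ref{size}.

\begin{rem}
Formula \eqref{alpha} involves $a$ itself, but it can be used to compute $\alpha$. The integral up to an integer $M$ depends only on $a(1),\dots,a(M)$, which are determined by \eqref{mult} and \eqref{rec}. The remaining integral is $\Oh(M^{-1/2})$. For the binary search tree $a(x)=x$, so the integrand vanishes and $\alpha=1$, as it should be.
\end{rem}

\subsection{Proof of Theorem \ref{bad}}

As in \cite{Hol}, we use a Chernoff bound based on the second factorial moment. The case $s_1>0$ needs no separate treatment if one subtracts $s_1$ from every count; the underlying comparison with a binomial variable is also noted in \cite[Section 1]{HIJ}. Let $p_n(d)$ be the expected number of vertices of $T^n$ at depth $d$.

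\begin{Lemma}\label{profile}
For $n\geq1$, $d\geq0$ and $|\theta|\leq1$,
\[
p_n(d+2)\leq b^2\,n^{1+\theta}\big(\E e^{-\theta X}\big)^d .
\]
\end{Lemma}

\begin{proof}
Put $r_v:=\max(n_v-s_1,0)$, and let $v'$ be a child of $v$. Condition on $\mathscr G$ and $n_v$. If $n_v\leq s$, then $r_{v'}=0$. Otherwise $r_{v'}$ is binomial with $n_v-s_0-bs_1\leq r_v$ trials and success probability $L_{v'}/L_v$. By induction on the depth, $\E(r_v(r_v-1)\mid\mathscr G)\leq(nL_v)^2$. Therefore
\[
\Prob(r_v\geq2\mid\mathscr G)\leq\min\{1,(nL_v)^2\}\leq(nL_v)^{1+\theta}.
\]
If $v$ has a grandchild in $T^n$, then one child of $v$ has received at least $s+1\geq2$ balls and another at least $s_1$, so $r_v\geq2$. A vertex has at most $b^2$ grandchildren. It remains to sum over $d(v)=d$, using $\E\sum_{d(v)=d}L_v^{1+\theta}=(\E\Delta^\theta)^d$, which follows from independence and \eqref{bias}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bad}]
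Since $\E e^X<\infty$, Taylor's formula gives a constant $K>0$ with $\E e^{-\theta X}\leq e^{-\mu\theta+K\theta^2}$ for $|\theta|\leq1/2$. Let $\lambda:=\ln n$ be large. Given $d$, put $y:=|\mu d-\lambda|/\sqrt\lambda$, and take $\theta=\pm\lambda^{-1/2}$ with the sign of $\mu d-\lambda$. Lemma \ref{profile} and the inequality $\mu d\leq\lambda+y\sqrt\lambda$ give
\[
p_n(d+2)\leq b^2n\,e^{-y+Kd/\lambda}\leq b^2e^{K/\mu}\,n\,e^{-y/2}.
\]
If vertices at depth $d+2$ are bad, then $y\geq\mu\lambda^\epsilon-1$. We sum two geometric series with ratio $e^{-\mu/(2\sqrt\lambda)}$, and add $1+b$ for the depths $0$ and $1$. The expected number of bad vertices is thus $\Oh(1+n\sqrt\lambda\,e^{-\mu\lambda^\epsilon/2})$, which is $\Oh(n/\lambda^q)$.
\end{proof}

\subsection{Proof of Theorem \ref{depth}}

We follow a ball along a size-biased path, as in \cite{Dev}, and compare its depth in $L^2$ with a first passage time. Write $H(T)$ for the height of $T$, with $H(\emptyset)=0$. Lemma \ref{profile} with $\theta=1$ gives $\Prob(H(T^m)\geq d+2)\leq b^2m^2c^d$. Hence, uniformly in $m\geq0$,
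\begin{equation}\label{height}
\|H(T^m)\|_4=\Oh(\ln(m+e)).
\end{equation}

For every ball and every vertex, draw in advance the child to which the ball would move under rule 1. Starting at the root, these choices give each ball an infinite \emph{route}. Given $\mathscr G$, the routes are independent and each passes through $v$ with probability $L_v$. Let $Y_v(m)$ count the routes through $v$ among the first $m$. A ball follows its route until it is stored or dealt, and each vertex stores or deals at most $s+1$ balls in total. So, after $m$ insertions,
\begin{equation}\label{route}
|n_v-Y_v(m)|\leq(s+1)\,d(v).
\end{equation}

Let $n$ be large, let $n/\ln n\leq k\leq n$, and let $u_0,u_1,\dots$ be the route of ball $k$. Then $-\ln L_{u_j}$ is a random walk with steps distributed as $X$. Let $\tau$ be the first time it exceeds $t:=\ln n-5\ln\ln n$, and put $u:=u_\tau$ and $u':=u_{\tau-1}$. Thus
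\[
L_u<n^{-1}\ln^5n\leq L_{u'} .
\]

Let $A$ be the event that $u'$ is internal before ball $k$ is inserted. Given $\mathscr G$ and the route of ball $k$, the count $Y_{u'}(k-1)$ is binomial with mean at least $\frac12\ln^4n$. On $A^c$ it is at most $(s+1)\tau$, by \eqref{route}. Markov's inequality with \eqref{passage}, and Chebyshev's inequality, give
\[
\Prob(A^c)\leq\Prob(\tau>\ln^2n)+\Prob\big(Y_{u'}(k-1)\leq(s+1)\ln^2n\big)=\Oh(\ln^{-4}n).
\]
We always have $|D_k-\tau|\leq H(T^n)+\tau$. By \eqref{passage}, \eqref{height} and the Cauchy--Schwarz inequality,
\[
\E\big((D_k-\tau)^2;A^c\big)\leq\|H(T^n)+\tau\|_4^2\;\Prob(A^c)^{1/2}=\Oh(1).
\]

On $A$, ball $k$ follows its route to $u$ and stays in $T_u$, so $0\leq D_k-\tau\leq H(T_u)$. After $n$ insertions, \eqref{route} gives
\[
\E n_u\leq1+n\,\E L_u+(s+1)\,\E\tau=\Oh(\ln^5n).
\]
For fixed $v$, the event $\{u=v\}$ and the count $n_v$ depend only on the randomness at strict ancestors of $v$. Given $u$ and $n_u$, the tree $T_u$ is therefore a copy of $T^{n_u}$. By \eqref{height} and the concavity of $x\mapsto\ln^2(x+e)$, we get $\E H(T_u)^2=\Oh((\ln\ln n)^2)$.

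Altogether, $\|D_k-\tau\|_2=\Oh(\ln\ln n)$ uniformly in $k$. The means of $D_k$ and $\tau$ thus differ by $\Oh(\ln\ln n)$, and so do their standard deviations. The claims about $D_k$ now follow from \eqref{passage}. Finally, the balls $k<n/\ln n$ contribute at most $\E H(T^n)/\ln n=\Oh(1)$ to $\E D_n^*$, which gives the last claim. \qed

\end{document}
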